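\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\sN}{\widehat N}
\DeclareMathOperator{\df}{def}

\title{Long cycles in bigraphs with large super-neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(X,Y)$-bigraph is \emph{super-cyclic} if every $A\subseteq X$ with $|A|\ge3$ is the set of $X$-vertices of a cycle. Kostochka, Lavrov, Luo and Zirlin conjectured that two necessary conditions for this property are sufficient. Without additional hypotheses, these conditions were known to force only paths and cycles of about logarithmic length. We prove that they force a cycle of length at least $|X|^{2/3}$.

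More generally, suppose that for every $A\subseteq X$ at least $|A|-k$ vertices have two or more neighbors in $A$, where $k\le |X|$. Lavrov and Vandenbussche conjectured that $k$ disjoint paths cover $X$. We show that $k$ disjoint paths cover at least $k^{1/3}|X|^{2/3}$ vertices of $X$. We also show that replacing the exponent $2/3$ for cycles by $1-o(1)$ would prove their conjecture exactly when $|Y|=|X|-k$.
\end{abstract}

\section{Introduction}

\subsection{Super-cyclic bigraphs and super-pancyclic hypergraphs}

An \emph{$(X,Y)$-bigraph} is a bipartite graph whose parts $X$ and $Y$ are given in this order. We always assume $X\ne\emptyset$ and write $n=|X|$. The \emph{base} of a subgraph $F$ is the set $X(F)=X\cap V(F)$. A bigraph is \emph{super-cyclic} if each subset of $X$ with at least three vertices is the base of a cycle.

The notion comes from hypergraphs. The \emph{incidence graph} of a hypergraph $\cH$ has parts $X=V(\cH)$ and $Y=E(\cH)$, with adjacency given by containment. Its cycles of length $2\ell$ are the \emph{Berge cycles} of length $\ell$ in $\cH$, and $\cH$ is called \emph{super-pancyclic}~\cite{KLZ} when its incidence graph is super-cyclic.

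For $A\subseteq X$, let $\sN(A)$ be the \emph{super-neighborhood} of $A$, that is, the set of vertices of $Y$ with at least two neighbors in $A$. Kostochka, Lavrov, Luo and Zirlin~\cite{KLLZ} observed that every super-cyclic bigraph $G$ has the following property:
\begin{equation}\label{snp}
|\sN(A)|\ge |A|\ \text{ and }\ G[A\cup \sN(A)]\text{ is $2$-connected whenever } A\subseteq X \text{ and } |A|\ge3 .
\end{equation}

\begin{conj}[\cite{KLLZ}]\label{conj:KLLZ}
Every $(X,Y)$-bigraph with property~\eqref{snp} is super-cyclic.
\end{conj}

Continuing work of Jackson~\cite{J} and of Kostochka, Luo and Zirlin~\cite{KLZ}, they proved the conjecture in two cases.

\begin{thm}[\cite{KLLZ}]\label{thm:KLLZ}
Conjecture~\ref{conj:KLLZ} holds if $n\le6$. It also holds if every vertex of $X$ has degree at least $\max\{n,(|Y|+10)/4\}$.
\end{thm}

Chen, Lavrov, Ma, Su and Vandenbussche~\cite{CLMSV} added the case $n=7$. Salia~\cite{S} posed the special case in which $G$ has the \emph{double Hall property}: $|\sN(A)|\ge|A|$ for every $A\subseteq X$ with $|A|\ge2$. Bar\'at, Grzesik, Jung, Nagy and P\'alv\"olgyi~\cite{BGJNP} proved that then $X$ can be covered by disjoint cycles. A single cycle is known to suffice under several restrictions on the degrees in $Y$~\cite{BGJNP,CLMSV}.

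There is also a version for paths. The \emph{deficiency} of an $(X,Y)$-bigraph $G$ is
\[
\df(G)=\max_{A\subseteq X}\bigl(|A|-|\sN(A)|\bigr).
\]
Note that $1\le \df(G)\le n$. The following statement is a consequence of Conjecture~\ref{conj:KLLZ}.

\begin{conj}[Lavrov and Vandenbussche~\cite{LV}]\label{conj:LV}
In every $(X,Y)$-bigraph $G$, the set $X$ can be covered by at most $\df(G)$ disjoint paths.
\end{conj}

It was proved in~\cite{LV} for forests, for graphs of maximum degree $3$, and for regular graphs of large girth.

None of these results gives a long cycle in an arbitrary bigraph satisfying~\eqref{snp}. Bar\'at et al.~\cite{BGJNP} considered how long a path the double Hall property guarantees. Their argument, which applies more generally to rainbow paths in edge-colored graphs, gives length $\Omega(\log n/\log\log n)$. We know of no earlier general bound that is better than logarithmic.

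\subsection{Long cycles and paths}

We do not settle Conjecture~\ref{conj:KLLZ} or Conjecture~\ref{conj:LV}. We prove polynomial versions of both, with no assumption on the degrees or on $|Y|$.

\begin{thm}\label{thm:cycle}
Let $G$ be an $(X,Y)$-bigraph satisfying~\eqref{snp}. For every $A\subseteq X$ with $|A|\ge3$, $G$ has a cycle of length at least $|A|^{2/3}$ whose base is contained in $A$.
\end{thm}

Conjecture~\ref{conj:KLLZ} is the same statement with $2|A|$ in place of $|A|^{2/3}$. We derive Theorem~\ref{thm:cycle} from the corresponding result on paths.

\begin{thm}\label{thm:paths}
Every $(X,Y)$-bigraph with $|X|=n$ and deficiency $k$ has $k$ disjoint paths that together cover at least $k^{1/3}n^{2/3}$ vertices of $X$. In particular, some path covers at least $(n/k)^{2/3}$ vertices of $X$.
\end{thm}

For cycles we need only the counting part of~\eqref{snp}, with an error of one allowed. In the language of hypergraphs we obtain the following.

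\begin{cor}\label{cor:hyper}
Let $\cH$ be a hypergraph on $n\ge3$ vertices. Suppose that for every $A\subseteq V(\cH)$, at least $|A|-1$ edges of $\cH$ contain two or more vertices of $A$. Then $\cH$ has a Berge cycle of length at least $\frac12n^{2/3}$.
\end{cor}

Conjecture~\ref{conj:LV} implies that under~\eqref{snp} a single path covers $X$ and some cycle has length at least $n$ (see Lemmas~\ref{lem:def} and~\ref{lem:close}). Our last result shows that much weaker conclusions would already have exact consequences.

\begin{thm}\label{thm:amplify}
Suppose that an $(X_0,Y_0)$-bigraph $G_0$ is a counterexample to Conjecture~\ref{conj:LV}. Then the following hold for some $\varepsilon>0$.
\begin{enumerate}
\item[(a)] For infinitely many $n$, there is a bigraph with $|X|=n$ that satisfies~\eqref{snp} and in which $X$ cannot be covered by fewer than $\varepsilon n$ disjoint paths.
\item[(b)] If $|Y_0|=|X_0|-\df(G_0)$, then for infinitely many $n$ there is a bigraph with $|X|=|Y|=n$ that satisfies~\eqref{snp} and has no cycle longer than $2n^{1-\varepsilon}$.
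\end{enumerate}
\end{thm}

Thus Theorem~\ref{thm:cycle} with exponent $1-o(1)$ would prove Conjecture~\ref{conj:LV} for all bigraphs with $|Y|=|X|-\df(G)$.

To prove Theorem~\ref{thm:paths}, we start with $n$ trivial paths and reduce the number of paths one at a time. The difficulty is that every common neighbor of two ends may already lie on a path. We apply the deficiency bound to the \emph{last} vertices of the $t$ current paths and use it to cut them into about $2t$ segments. These segments can be reassembled in many ways, and in each of them the \emph{first} vertices of all segments are ends. Applying the bound to these first vertices cuts the paths into about $3t$ pieces. We show that any one piece can be given up in exchange for one path fewer, so each step loses only about a $1/(3t)$ fraction of the base.

The individual exchanges are of the kind introduced by P\'osa~\cite{P} and used for linear forests by Christoph et al.~\cite{CDGHMM}. Segal and Verstraete~\cite{SV} found cycles of polynomial length in sufficiently tough graphs by repeatedly merging disjoint cycles. Such results do not apply to our bigraphs, whose toughness is at most $1$.

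Section~\ref{sec:basic} collects basic facts about deficiency. We prove Theorem~\ref{thm:amplify} in Section~\ref{sec:amplify}. Section~\ref{sec:main}, which does not depend on Section~\ref{sec:amplify}, contains the proofs of Theorems~\ref{thm:cycle} and~\ref{thm:paths} and of Corollary~\ref{cor:hyper}.

\section{Properties of bigraphs with small deficiency}\label{sec:basic}

An \emph{$X$-path} is a path with both ends in $X$. A single vertex of $X$ counts as an $X$-path. A \emph{path system} is a subgraph whose components are $X$-paths, and its \emph{ends} are its vertices of degree at most $1$. Deleting $j$ vertices of $Y$ from a path system with $t$ paths leaves a path system with exactly $t+j$ paths and the same base.

Both parts of the first lemma are known~\cite{KLLZ,CLMSV}.

\begin{lemma}\label{lem:def}
Let $G$ be an $(X,Y)$-bigraph with $|X|\ge3$.
\begin{enumerate}
\item[(a)] If $G$ satisfies~\eqref{snp}, then $\df(G)=1$.
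\item[(b)] If $G$ has the double Hall property, then $G$ satisfies~\eqref{snp}.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), it is enough to show that any two vertices $x,x'\in X$ have a common neighbor. Take a third vertex $x''$ and let $A=\{x,x',x''\}$. The graph $G[A\cup\sN(A)]-x''$ is connected, and every $x,x'$-path in it has length $2$.

For (b), let $|A|\ge3$ and delete a vertex $v$ from $G[A\cup\sN(A)]$. Any two vertices of $A-\{v\}$ still have a common neighbor, and every vertex of $\sN(A)-\{v\}$ still has a neighbor in $A-\{v\}$. So the remaining graph is connected.
\end{proof}

The next lemma is in the spirit of Lov\'asz's theorem on representing a hypergraph by a forest~\cite{L}.

\begin{lemma}\label{lem:forest}
Let $\df(G)\le k$, and let $A\subseteq X$ with $|A|\ge k$. Then there are a forest $R$ with vertex set $A$ and $|A|-k$ edges, and distinct vertices $z_e\in Y$ for $e\in E(R)$, such that each $z_e$ is adjacent in $G$ to both ends of $e$.
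\end{lemma}

\begin{proof}
Order $A$ linearly. For $y\in\sN(A)$, let $m(y)$ be the largest neighbor of $y$ in $A$. Obtain $G'$ from $G[A\cup\sN(A)]$ by deleting the edge from $y$ to $m(y)$ for every $y\in \sN(A)$. If $A'\subseteq A$, then every vertex of $\sN(A')$ keeps a neighbor in $A'$, so
\[
|N_{G'}(A')|\ge|\sN(A')|\ge|A'|-k .
\]
By the defect form of Hall's theorem, $G'$ has a matching with $|A|-k$ edges. For each edge $ay$ of this matching, where $a\in A$, put the edge $e=\{a,m(y)\}$ in $R$ and set $z_e=y$.

Here $a<m(y)$, so each vertex of $A$ is the smaller end of at most one of these edges. Hence the edges are distinct. They form no cycle, because the smallest vertex of a cycle is the smaller end of two edges.
\end{proof}

\begin{lemma}\label{lem:close}
Let $\df(G)=1$, and let $P$ be an $X$-path with $|X(P)|=\ell\ge3$. Then $G$ has a cycle of length at least $\ell$ whose base is contained in $X(P)$.
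\end{lemma}

\begin{proof}
Write $P=x_1y_1x_2\dots y_{\ell-1}x_\ell$. Since $\df(G)=1$, the vertices $x_1$ and $x_\ell$ have a common neighbor $y$. If $y\notin V(P)$, then $P$ and $y$ form a cycle of length $2\ell$. Otherwise $y=y_i$ for some $i$. Reversing $P$ if necessary, we may assume $i\ge\ell/2$. Then $i\ge2$, and $x_1y_1\dots x_iy_ix_1$ is a cycle of length $2i\ge\ell$.
\end{proof}

\section{Bigraphs built from a counterexample}\label{sec:amplify}

Call a vertex of $Y$ \emph{universal} if it is adjacent to all of $X$. The recursive construction below is modeled on the binary tree construction in~\cite{BGJNP}.

\begin{proof}[Proof of Theorem~\ref{thm:amplify}]
Let $k=\df(G_0)$ and $h=|X_0|$. Obtain $H$ from $G_0$ by adding $k-1$ universal vertices, and let $Y_H$ be its second part. Then $\df(H)=1$. No path of $H$ covers $X_0$, since deleting the new vertices from such a path would leave at most $k$ paths of $G_0$ covering $X_0$.

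(a) Take $r\ge2$ disjoint copies of $H$ and add $r$ vertices that are universal in the union. Here $n=rh$. If $A\subseteq X$ and $|A|\ge2$, then $\sN(A)$ contains at least $|A|-r$ vertices of the copies and all $r$ added vertices. So the bigraph satisfies~\eqref{snp} by Lemma~\ref{lem:def}(b).

Suppose $p$ disjoint paths cover $X$. Deleting the added vertices leaves at most $p+r$ paths, and each copy of $H$ contains at least two of them. Thus $p\ge r=n/h$.

(b) Now $|Y_H|=h-1$. Let $H_0$ consist of a single $X$-vertex, and construct $H_{j+1}$ from $H_j$ as follows. For each $x\in X_0$, form a \emph{cluster} $D_x$ from two disjoint copies of $H_j$ and a new $Y$-vertex adjacent to all their $X$-vertices. Then add the vertices of $Y_H$, joining $y\in Y_H$ to all $X$-vertices of $D_x$ whenever $xy\in E(H)$. In all, $H_{j+1}$ consists of $2h$ copies of $H_j$ and $2h-1$ new $Y$-vertices. So the parts of $H_j$ have sizes $(2h)^j$ and $(2h)^j-1$.

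We check by induction that $\df(H_j)=1$. Let $A$ be a nonempty set of $X$-vertices of $H_{j+1}$ that meets $r$ copies of $H_j$ and $s$ clusters. Then $\sN(A)$ contains at least $|A|-r$ vertices of the copies, at least $r-s$ of the new vertices in the clusters, and at least $s-1$ vertices of $Y_H$. Hence $|\sN(A)|\ge|A|-1$.

No $X$-path $P$ of $H_{j+1}$ contains all $2h-1$ new vertices. Otherwise $P$ would meet every cluster, and $Y_H$ would cut it into $h$ subpaths, each inside one cluster. Each cluster would then contain exactly one of these subpaths, and contracting them would give a path of $H$ covering $X_0$.

So deleting the new vertices from an $X$-path of $H_{j+1}$ leaves at most $2h-1$ paths, each an $X$-path in a copy of $H_j$. By induction, the base of every $X$-path of $H_j$ has size at most $(2h-1)^j$.

For $j\ge1$, add one universal vertex to $H_j$. The resulting bigraph has the double Hall property, so it satisfies~\eqref{snp}. Both its parts have size $n=(2h)^j$. From each of its cycles we get an $X$-path of $H_j$ by deleting one vertex of $Y$. So every cycle has length at most $2(2h-1)^j=2n^{\log(2h-1)/\log(2h)}$.
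\end{proof}

\section{Bigraphs with arbitrary degrees}\label{sec:main}

\subsection{Reducing the number of paths}

This subsection proves the main lemma.

\begin{lemma}\label{lem:main}
Let $G$ be an $(X,Y)$-bigraph with $\df(G)\le k$, and let $\cF$ be a path system with $t>k$ paths. Then $G$ has a path system $\cF'$ with $t-1$ paths such that $X(\cF')\subseteq X(\cF)$ and
\[
|X(\cF')|\ge\Bigl(1-\frac1{3t-2k}\Bigr)|X(\cF)| .
\]
\end{lemma}

Fix $G$, $k$, $\cF$ and $t$ as in the lemma. We may assume that
\begin{equation}\label{stuck}
\text{no path system with $t-1$ paths has base $X(\cF)$,}
\end{equation}
since otherwise there is nothing to prove.

\begin{claim}\label{cl:used}
Let $\cF^*$ be a path system with $t$ paths and $V(\cF^*)=V(\cF)$. If $x$ and $x'$ are ends of different paths of $\cF^*$, then every common neighbor of $x$ and $x'$ lies in $V(\cF)$.
\end{claim}

\begin{proof}
A common neighbor outside $V(\cF)$ would join the two paths into one, contrary to~\eqref{stuck}.
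\end{proof}

Choose a direction on each path of $\cF$. The words \emph{first} and \emph{last} will always refer to these directions. Let $A$ be the set of last vertices of the $t$ paths. Apply Lemma~\ref{lem:forest} to $A$ to get a forest $R$ and a set $Z=\{z_e:e\in E(R)\}$ of size $t-k$. By Claim~\ref{cl:used}, $Z\subseteq V(\cF)$.

Call the $2t-k$ paths of $\cF-Z$ \emph{segments}. For $a\in A$, let $S_a$ be the segment whose last vertex is $a$. For $e\in E(R)$, let $S_e$ be the segment that immediately precedes $z_e$ in $\cF$. Every segment receives exactly one of these names. For each edge $e=ab$ of $R$,
\begin{equation}\label{three}
\text{$z_e$ is adjacent to the last vertex of each of the three segments $S_a$, $S_b$ and $S_e$.}
\end{equation}
Let $B$ be the set of first vertices of the segments, so that $|B|=2t-k$.

\begin{claim}\label{cl:isolate}
For every segment $S$, there is a path system $\cF_S$ with $t$ paths such that
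\begin{enumerate}
\item[(i)] $V(\cF_S)=V(\cF)$;
\item[(ii)] $S$ is one of the paths of $\cF_S$;
\item[(iii)] every vertex of $B$ is an end of $\cF_S$.
\end{enumerate}
\end{claim}

\begin{proof}
We first assign to each edge $e=ab$ of $R$ two of the segments $S_a,S_b,S_e$, in such a way that no segment is assigned to two edges and $S$ is assigned to none.

\textbf{Case 1:} $S=S_a$ for some $a\in A$. Choose a root in each component of $R$, with $a$ among the roots. To each edge $e$ assign $S_e$ and $S_v$, where $v$ is the end of $e$ farther from the root. Different edges have different vertices $v$, and no such $v$ is a root.

\textbf{Case 2:} $S=S_f$ for some edge $f=ab$ of $R$. The vertices $a$ and $b$ lie in different components of $R-f$. Choose a root in each component of $R-f$, with $a$ and $b$ among the roots. Assign segments to the edges of $R-f$ as in Case~1. This leaves $S_a$, $S_b$ and $S_f$ unassigned, and we assign $S_a$ and $S_b$ to $f$.

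In either case, start from $\cF-Z$, and for each $e\in E(R)$ join $z_e$ to the last vertices of the two segments assigned to $e$. These edges exist by~\eqref{three}. Each component of the resulting graph $\cF_S$ is an unassigned segment, or consists of two segments joined at their last vertices through a vertex of $Z$. So $\cF_S$ is a path system with $(2t-k)-(t-k)=t$ paths, and (i) and (ii) hold.

Each segment has received at most one new edge, and only at its last vertex. Hence its first vertex has degree at most $1$ in $\cF_S$, even if the segment is a single vertex. This proves (iii).
\end{proof}

\begin{claim}\label{cl:second}
$\sN(B)\subseteq V(\cF)$.
\end{claim}

\begin{proof}
Let $y$ be adjacent to the first vertices of two different segments $S$ and $S'$. By Claim~\ref{cl:isolate}, these two vertices are ends of different paths of $\cF_S$. Now apply Claim~\ref{cl:used}.
\end{proof}

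Call the paths of $\cF-(Z\cup\sN(B))$ \emph{pieces}. Each piece is a subpath of a segment, and the bases of the pieces partition $X(\cF)$. By Claim~\ref{cl:second}, the number of pieces is
\begin{equation}\label{count}
t+|Z\cup\sN(B)|\ \ge\ t+|\sN(B)|\ \ge\ t+|B|-k\ =\ 3t-2k .
\end{equation}

\begin{claim}\label{cl:drop}
For every piece $Q$, there is a path system with $t-1$ paths and base $X(\cF)-X(Q)$.
\end{claim}

\begin{proof}
Let $S$ be the segment containing $Q$, and let $s\in B$ be its first vertex. Let $P$ be the part of $S$ before $Q$, and let $P'$ be the part of $S$ after $Q$. Either may be empty. Recall that $S$ contains no vertex of $Z$. So if $P$ is nonempty, it runs from $s$ to a vertex $y\in\sN(B)$. If $P'$ is nonempty, it runs from a vertex $y'\in\sN(B)$ to the last vertex of $S$.

Delete the path $S$ from $\cF_S$. By Claim~\ref{cl:isolate}, this leaves a path system with $t-1$ paths in which every vertex of $B-\{s\}$ is an end.

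Suppose $P$ is nonempty. Since $y$ has two neighbors in $B$, it has a neighbor $b\in B-\{s\}$. Add $P$ and the edge $yb$. This extends the path containing $b$ to an $X$-path with end $s$. Now every vertex of $B-\{b\}$ is an end.

Whether or not $P$ is empty, we have a path system with $t-1$ paths that is disjoint from $P'$, and all but at most one of the vertices of $B$ are ends of it. So if $P'$ is nonempty, then $y'$ is adjacent to an end $b'$ of this system. In that case add $P'$ and the edge $y'b'$, which again extends one path to a longer $X$-path.

The final path system has $t-1$ paths and vertex set $V(\cF)-V(Q)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By~\eqref{count}, some piece $Q$ satisfies $|X(Q)|\le|X(\cF)|/(3t-2k)$. Apply Claim~\ref{cl:drop} to $Q$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:cycle} and~\ref{thm:paths}}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
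Let $\cF_n$ consist of the $n$ vertices of $X$ as trivial paths. For $t=n,n-1,\dots,k+1$, apply Lemma~\ref{lem:main} to $\cF_t$ to get a path system $\cF_{t-1}$ with $t-1$ paths. Put $w_t=|X(\cF_t)|$. We show by downward induction that
\begin{equation}\label{ind}
w_t^3\ge n^2\min\{n,\,3t-2k\}\qquad\text{for } k\le t\le n .
\end{equation}
This holds for $t=n$, since $w_n=n$. Assume it holds for some $t>k$, and let $u=3t-2k$.

If $u>n$, then $w_t=n$ by~\eqref{ind}. Lemma~\ref{lem:main} gives $w_{t-1}\ge n-n/u>n-1$, so $w_{t-1}=n$.

If $u\le n$, then Lemma~\ref{lem:main} and Bernoulli's inequality give
\[
w_{t-1}^3\ \ge\ \Bigl(1-\frac1u\Bigr)^3w_t^3\ \ge\ \Bigl(1-\frac3u\Bigr)n^2u\ =\ n^2\bigl(3(t-1)-2k\bigr).
\]
This proves~\eqref{ind}. For $t=k$ we get $w_k\ge k^{1/3}n^{2/3}$. One of the $k$ paths of $\cF_k$ therefore contains at least $w_k/k\ge(n/k)^{2/3}$ vertices of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle} and Corollary~\ref{cor:hyper}]
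Let $G$ be the bigraph in the theorem or the incidence graph of the hypergraph in the corollary. Then $\df(G)=1$, by Lemma~\ref{lem:def}(a) in the first case and by hypothesis in the second.

Let $A\subseteq X$ with $|A|\ge3$. The $(A,Y)$-bigraph $G[A\cup Y]$ also has deficiency $1$. By Theorem~\ref{thm:paths}, it has a path containing $\ell\ge|A|^{2/3}$ vertices of $A$, and we may take both its ends to be in $A$. Since $3^{2/3}>2$, we have $\ell\ge3$. Lemma~\ref{lem:close} now gives a cycle of length at least $|A|^{2/3}$ with base contained in $A$. For $A=X$, this is a Berge cycle of length at least $\frac12n^{2/3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGJNP} J. Bar\'at, A. Grzesik, A. Jung, Z. L. Nagy and D. P\'alv\"olgyi, The double Hall property and cycle covers in bipartite graphs, arXiv:2310.02909.

\bibitem{CLMSV} G. Chen, M. Lavrov, Y. Ma, Y. Su and J. Vandenbussche, Bipartite graphs with the double Hall property, arXiv:2502.10903.

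\bibitem{CDGHMM} M. Christoph, N. Dragani\'c, A. Gir\~ao, E. Hurley, L. Michel and A. M\"uyesser, New bounds for linear arboricity and related problems, preprint, 2025.

\bibitem{J} B. Jackson, Cycles in bipartite graphs, J. Combin. Theory Ser. B 30 (1981), 332--342.

\bibitem{KLLZ} A. Kostochka, M. Lavrov, R. Luo and D. Zirlin, Conditions for a bigraph to be super-cyclic, arXiv:2006.15730.

\bibitem{KLZ} A. Kostochka, R. Luo and D. Zirlin, Super-pancyclic hypergraphs and bipartite graphs, J. Combin. Theory Ser. B 145 (2020), 450--465.

\bibitem{LV} M. Lavrov and J. Vandenbussche, A Hall-type condition for path covers in bipartite graphs, arXiv:2310.05248.

\bibitem{L} L. Lov\'asz, A generalization of K\H{o}nig's theorem, Acta Math. Acad. Sci. Hungar. 21 (1970), 443--446.

\bibitem{P} L. P\'osa, Hamiltonian circuits in random graphs, Discrete Math. 14 (1976), 359--364.

\bibitem{S} N. Salia, Extremal problems for paths and cycles, Ph.D. thesis, Central European University, 2021.

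\bibitem{SV} L. Segal and J. Verstraete, Polynomial length cycles in tough graphs, arXiv:2609.16398.

\end{thebibliography}

\end{document}
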